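\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hP}{\hat\Phi}
\newcommand{\hj}{\hat\jmath}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\LARGE\bf $Z_k$ string networks and the confining potential\\[4pt] of monopoles in non-Abelian theories}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For $N=2$ super Yang-Mills with a mass breaking term $m$ and a hypermultiplet of mass $\mu$, Kneipp showed that the flux of a monopole equals that of $k$ fundamental $Z_k$-strings. He concluded that monopoles can be confined, and estimated the string breaking length as $d^{\rm th}\le 4/me$. We prove that confinement takes place in the classical theory, for any simple gauge group and without an ansatz. For all $m,\mu>0$ the energy grows at least linearly with the separation of the magnetic charge. As $m/\mu\to0$, configurations whose energy is of the order of the monopole mass converge, along subsequences, to networks of strings with quantized flux, with a net number of $k$ strings leaving each unit monopole. The least energy of a network is exactly the tension times its length plus the masses of its monopoles. This gives the potential for any number of monopoles, the equality $d^{\rm th}=4/me$, and the breaking length for every winding number.
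\end{abstract}

\section{Introduction}

In the picture of 't~Hooft and Mandelstam \cite{tHM}, quarks are bound for the same reason as magnetic poles in a superconductor: the flux between them is squeezed into strings. The magnetic side of this picture can be realized at weak coupling by breaking a non-Abelian group in two steps, the first producing smooth monopoles and the second producing strings. Kneipp and Brockill \cite{KB} found BPS $Z_k$-strings in such a theory, a deformation of $N=2$ super Yang-Mills with arbitrary simple gauge group. Kneipp \cite{K} then showed that the flux of its fundamental monopole is $k$ times that of its fundamental string. By comparing the monopole mass with the string tension he obtained an upper estimate for the length at which the strings break. Flux matching has since been established for many other symmetry breaking patterns \cite{K2,ABEK,Eto}.

Flux matching compares two separate solutions, a free monopole and an infinite straight string. It does not determine the energy of a configuration which contains both. For that purpose one normally uses an effective description by massive points joined by lines of constant tension \cite{Nambu,PV}. This description has been examined in field theory with particular ans\"atze \cite{SY}, and corrections to it are a subject of current work \cite{DH}. Tong's BPS bound \cite{Tong} treats monopoles and strings together, but it concerns infinite strings whose flux points along one fixed direction.

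Rigorous results are available for each kind of soliton separately. Parise, Pigati and Stern proved that the self-dual Abelian-Higgs energy converges to the length of closed strings \cite{PPS1}, and that the $SU(2)$ Yang-Mills-Higgs energy converges to the number of monopoles \cite{PPS2}. (Their theorems hold in any dimension.) Rivi\`ere obtained vortex lines joining prescribed Dirac monopoles in the Abelian theory \cite{R1}, and a minimal connection energy in an $SU(2)$ theory with a term that breaks gauge invariance \cite{R2}. Planar models with point and line defects were treated in \cite{planar}. To our knowledge no such theorem has been proved for a gauge theory whose strings end on its own smooth monopoles. In this case the string flux is not conserved, the two solitons have different sizes, and there is no $U(1)$ subgroup defined everywhere.

In the present work we prove such a theorem for the theory of \cite{KB,K}. In section 2 we show that its static energy depends on a single parameter, proportional to $m/\mu$. In section 3 we obtain a local bound, valid for all values of this parameter, which implies a linear growth of the energy. In section 4 we take $m/\mu\to0$. We prove flux quantization for arbitrary configurations, find the limiting energy, and compute from it the confining potential and the threshold lengths. We end with a summary.

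\section{The theory and its scales}

Let $G$ be compact, simple and simply connected, with orthonormal Hermitian generators $T_a$ and scalar product $\ip{X}{X'}=X_aX'_a$. We identify a vector $\lambda$ with $\lambda\cdot H$. Fix a fundamental weight $\lambda$, and let $\alpha$ be the simple root with $\ip{\lambda}{\alpha^\vee}=1$, where $\alpha^\vee=2\alpha/\alpha^2$. Let $R_\lambda$ be the corresponding fundamental representation, $|\lambda\rangle$ its unit highest weight state, and $\chi=|\lambda\rangle^{\otimes k}$ with $k\ge1$.

The theory contains an adjoint scalar $S=M+iN$ and a scalar $\phi$ in any subrepresentation of $R_\lambda^{\otimes k}$ which contains $\chi$. This covers the three choices made in \cite{K}. Every weight of $R_\lambda$ has length at most $|\lambda|$. Hence the largest eigenvalue of $\lambda\cdot H$ is simple, both on $R_\lambda$, where it is $\lambda^2$, and on the representation of $\phi$, where it is $k\lambda^2$.

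The Lagrangian is \cite{KB,K}
\begin{align}
L&=-\tfrac14G_a^{\mu\nu}G_{a\mu\nu}+\tfrac12(D^\mu S)_a^*(D_\mu S)_a+\tfrac12(D^\mu\phi)^\dagger D_\mu\phi-V,\nonumber\\
V&=\frac{e^2}{8}\Big|(\phi^\dagger T_a\phi)T_a+[S^\dagger,S]-mM\Big|^2+\frac{e^2}{2}\Big|\Big(S^\dagger-\frac\mu e\Big)\phi\Big|^2 .
\end{align}
For $m,\mu>0$ it has the superconducting vacuum
\begin{equation}
S=b\lambda,\qquad \phi=a\chi,\qquad b=\frac{\mu}{ke\lambda^2},\qquad a^2=\frac{mb}{k}.
\end{equation}
The scalar $S$ breaks $G$ to a group which is locally $K\times U(1)$, with $K$ semisimple, and $\phi$ breaks the $U(1)$. The BPS values of the monopole mass and of the string tension are \cite{KB,K}
\begin{equation}\label{MT}
M_0=\frac{2\pi b}{e},\qquad T_0=\pi a^2=\frac{\pi mb}{k}.
\end{equation}

Let us first remove $N$. We have $[S^\dagger,S]=2i[M,N]$, which is orthogonal to $M$. The two squares in $V$ produce the cross terms $\pm\frac{e^2}{2}\phi^\dagger i[M,N]\phi$, which cancel. Therefore
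\[
V=V|_{N=0}+\tfrac12e^2\big(|i[M,N]|^2+|N\phi|^2\big),
\]
and $N$ can only raise the energy. The same is true of electric fields and time derivatives. We set all of these to zero; our lower bounds remain true when they are present.

Now put $M=b\Phi$ and $\phi=au$, and measure lengths in units of $2/me$. Absorb $e$ in the gauge field, so that $D=\nabla-iA$ and $[D_1,D_2]=-iB_3$. The energy becomes $(b/e)\,\cE$, where $\cE=\int\cH\,d^3x$ and
\begin{equation}\label{H}
\cH=\frac\ep2|B|^2+\frac1{2\ep}\big(|D\Phi|^2+|Y|^2\big)+\frac1k\Big(|Du|^2+\frac{|F|^2}{\ep^2}\Big),
\end{equation}
\begin{equation}
Y=\frac1k(u^\dagger T_au)T_a-\Phi,\qquad F=(\Phi-k\lambda^2)u,\qquad \ep=\frac{m}{2b}=\frac{ke\lambda^2}{2}\,\frac m\mu .
\end{equation}
In these units $M_0=2\pi$ and $T_0=2\pi/k$. A monopole has size of order $\ep$, and a string has width of order $\sqrt\ep$. The BPS limit of \cite{KB}, in which $m\to0$ with $m\mu$ fixed, is one way of taking $\ep\to0$.

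The potential has other zeros, so we need a boundary condition. Let $\sigma(x)$ be the distance from $\Phi(x)$ to the adjoint orbit $\mathcal O$ of $\lambda$. By a \emph{configuration} we mean smooth fields $(A,\Phi,u)$ on $\R^3$ with $\cE<\infty$ and $\sigma\to0$ at infinity. No symmetry or field equation is assumed. Below, $C$ denotes constants independent of $\ep$. Since $\sigma$ is a gauge invariant Lipschitz function of $\Phi$, we have $|\nabla\sigma|\le|D\Phi|$, and the Sobolev inequality gives
\begin{equation}\label{sob}
\|\sigma\|_{L^6}^2\le C\ep\,\cE .
\end{equation}

Let $\sigma_V$ be the distance from $(\Phi,u)$ to the gauge orbit of $(\lambda,\chi)$. We shall use the algebraic fact that
\begin{equation}\label{alg}
\sigma,\ |Y|,\ |F|\to0\quad\Longrightarrow\quad\sigma_V\to0 .
\end{equation}
To see this, note that $\lambda^2|u|^2=|\Phi|^2+\ip\Phi Y-u^\dagger F/k$, so $u$ stays bounded. Any limit point has $\Phi\in\mathcal O$, $|u|=1$ and $\Phi u=k\lambda^2u$. As this eigenvalue is simple, the limit point is a gauge transform of $(\lambda,\chi)$.

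\section{An energy bound for any $m>0$}

The $U(1)$ magnetic field used in \cite{K} is $\ip\Phi B/e|\lambda|$. We drop the constant factor, so that the fundamental string has flux $2\pi/k$ and the fundamental monopole has flux $2\pi$. Define the magnetic charge density and the string current by
\begin{equation}\label{rj}
\rho=\nabla\cdot\ip\Phi B=\ip{B_i}{D_i\Phi},\qquad
j=\ip\Phi B+\frac1k\nabla\times\im(u^\dagger Du),\qquad \nabla\cdot j=\rho .
\end{equation}
The current $j$ is a non-Abelian version of the gauge invariant Jacobian of \cite{PPS1}. We claim that at every point
\begin{equation}\label{local}
\cH\ \ge\ \sqrt{\rho^2+|j|^2}\,.
\end{equation}
This is a local form of the Bogomolny bounds of \cite{KB,Tong}, in which the direction of the flux may vary from point to point.

From $D\times D=-iB$ we get $j=-\ip YB+k^{-1}\im(Du^\dagger\times Du)$. For a number $s$ and a vector $\xi$ with $s^2+|\xi|^2\le1$, it follows that
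\[
s\rho+\xi\cdot j=\ip{B_i}{sD_i\Phi-\xi_iY}+\frac1k\,\xi\cdot\im(Du^\dagger\times Du).
\]
The Schwarz inequality gives $\sum_i|sD_i\Phi-\xi_iY|^2\le|D\Phi|^2+|Y|^2$. So the first term is at most $\frac\ep2|B|^2+\frac1{2\ep}(|D\Phi|^2+|Y|^2)$. Taking $\xi$ along the third axis, the second term is $2|\xi|\,\im(D_1u^\dagger D_2u)/k\le|Du|^2/k$. Maximizing over $(s,\xi)$ proves (\ref{local}).

In particular $j$ and $\rho$ are integrable, and $\int f\rho=-\int\nabla f\cdot j$ for every Lipschitz function $f$ of compact support. Letting $f$ tend to $1$ gives $\int\rho=0$, so there is no isolated monopole of finite energy. Moreover
\begin{equation}\label{exact}
\cE^2\ \ge\ \Big(\int|\rho|\Big)^2+\Big(\sup_{|\nabla f|\le1}\int f\rho\Big)^2 .
\end{equation}
The supremum is the least cost of transporting the positive charge onto the negative charge; this way of bounding an energy is due to Brezis, Coron and Lieb \cite{BCL}.

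For example, suppose that $\rho$ consists of charges $\pm2\pi$ inside two disjoint balls of radius $r$ whose centers are a distance $d$ apart. Choose $f=d-2r$ on the first ball and $f=0$ on the second. Then $\cE\ge2\pi\sqrt{4+(d-2r)^2}$. Hence, for any $m,\mu>0$, the energy grows at least linearly in $d$, with asymptotic slope at least $kT_0$.

\section{The $m/\mu\to0$ or thin-string limit}

When $K$ is non-trivial, the flux of $j$ need not be quantized, even as $\ep\to0$. Let
\begin{equation}
\beta=\alpha^\vee-\lambda/\lambda^2,\qquad\ip\beta\lambda=0 .
\end{equation}
Adapting an example of \cite{PPS2}, take $\Phi=\lambda+\sqrt\ep f\beta$, $A=\beta c/\sqrt\ep$ and $u=\chi$, with a function $f$ and a vector field $c$ of compact support. The energy is bounded, but $j=\beta^2f\,\nabla\times c$ is spread out. The cure is to project $\Phi$ onto $\mathcal O$.

Choose $\sigma_0>0$ so that the nearest point projection $\Pi$ onto $\mathcal O$ is smooth for $\sigma<3\sigma_0$. Put $\hP=\zeta(\sigma)\Pi(\Phi)$, where $\zeta$ is a smooth cutoff equal to $1$ for $\sigma\le\sigma_0$ and to $0$ for $\sigma\ge2\sigma_0$. This field is gauge covariant, and
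\[
|\hP|\le C,\qquad|D\hP|\le C|D\Phi|,\qquad|\Phi-\hP|\le C\sigma .
\]
Define $\hat\rho$ and $\hj$ by (\ref{rj}) with $\hP$ in place of $\Phi$, and let $\kappa=j-\hj=\ip{\Phi-\hP}{B}$. From (\ref{H}), (\ref{sob}) and H\"older's inequality,
\begin{equation}\label{kappa}
|\hat\rho|\le C\cH,\qquad\|\kappa\|_{L^{3/2}}\le C\|\sigma\|_{L^6}\|B\|_{L^2}\le C\cE .
\end{equation}

By a \emph{network} we mean an integer multiplicity rectifiable $1$-current $\Gamma$ of finite length $L(\Gamma)$, counted with multiplicity, which as a vector valued measure satisfies
\begin{equation}
\nabla\cdot\Gamma=k\sum_ip_i\,\delta_{x_i}
\end{equation}
for finitely many distinct points $x_i$ and integers $p_i$. By the structure theorem for integral $1$-currents \cite{Fed}, $\Gamma$ is a sum of oriented Lipschitz curves whose lengths add up to $L(\Gamma)$. There are at most countably many loops, and finitely many arcs running from positive to negative charges, with $k|p_i|$ ends at $x_i$. We assign to $\Gamma$ the energy
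\begin{equation}\label{E0}
\cE_0(\Gamma)=\frac{2\pi}{k}L(\Gamma)+2\pi\sum_i|p_i|,
\end{equation}
which in the original units is $T_0L+M_0\sum_i|p_i|$. Our main result is that $\cE_0$ is the variational limit ($\Gamma$-limit) of the full energy. Limits of fields are understood in the sense of distributions.

\begin{theorem}
Let $\ep\to0$ along any sequence.
\begin{description}
\item[(i)] Every sequence of configurations with bounded $\cE$ has a subsequence for which
\begin{equation}\label{conv}
\hj\to\frac{2\pi}{k}\Gamma,\qquad\hat\rho\to2\pi\sum_ip_i\,\delta_{x_i},
\end{equation}
where $\Gamma$ is a network with charges $p_i$ at the points $x_i$.
\item[(ii)] If (\ref{conv}) holds, then $\liminf\cE\ge\cE_0(\Gamma)$. If in addition $\cE\to\cE_0(\Gamma)$, the magnetic field itself concentrates on the strings: $\ip\Phi B\to(2\pi/k)\Gamma$.
\item[(iii)] For every network $\Gamma$ there are configurations satisfying (\ref{conv}) with $\cE\to\cE_0(\Gamma)$.
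\end{description}
\end{theorem}

Part (i) extends the flux matching of \cite{K} to arbitrary configurations. We prove the three parts in turn, and then draw the consequences.

\subsection{$Z_k$-string magnetic flux}

Wherever $\sigma\le\sigma_0$ we have $\hP\in\mathcal O$, and the largest eigenvalue of $\hP$ on $R_\lambda$ defines a line. A unit vector $w$ in this line is a gauge transform of $|\lambda\rangle$, so
\begin{equation}\label{moment}
w^\dagger Xw=\ip\hP X\qquad\text{for all $X$ in the Lie algebra.}
\end{equation}
For a loop $\gamma$ in this region, choose $w$ single valued along it and set
\[
h(\gamma)=\exp\Big(-\oint_\gamma w^\dagger Dw\Big).
\]
This is the holonomy of a $U(1)$ connection. It is gauge invariant, does not depend on the choice of $w$, and is multiplicative in $\gamma$.

The line need not be defined on a surface spanning $\gamma$, so Stokes' theorem is not available. The following lemma replaces it.

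\begin{lemma}\label{stokes}
Let $\Sigma$ be a fixed square, taken normal to the third axis. Suppose that, as $\ep\to0$,
\begin{equation}\label{good}
\int_\Sigma\cH+\oint_{\partial\Sigma}\big(\cH+\ep^{-3}\sigma^6\big)\le C .
\end{equation}
Then $\sigma\to0$ uniformly on $\partial\Sigma$, and
\begin{align}
h(\partial\Sigma)-\exp\Big(i\int_\Sigma\ip{\hP}{B_3}\Big)&\to0,\label{s1}\\
h(\partial\Sigma)^{-k}-\exp\Big(i\oint_{\partial\Sigma}\im\,u^\dagger Du\Big)&\to0.\label{s2}
\end{align}
\end{lemma}

\begin{proof}
On $\partial\Sigma$ we have $\oint\sigma^6\le C\ep^3$ and $\oint|D\Phi|^2\le C\ep$, which gives the first claim.

To prove (\ref{s1}), divide $\Sigma$ into an odd number of parallel strips of equal width $s$, with $s$ of order $\ep^{3/4}$. In every second strip choose a line on which $\int|D\Phi|^2$ is at most its average over the strip. Do this in both directions. Together with $\partial\Sigma$, these lines form a grid of rectangles $Q$ with sides between $s$ and $3s$, and
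\[
\int_{\rm grid}|D\Phi|^2\le C\ep/s .
\]
Along each line $\sigma$ varies by at most $C(\ep/s)^{1/2}\to0$, and each line ends on $\partial\Sigma$. So for small $\ep$ we have $\sigma\le\sigma_0$ on the whole grid, and $h(\partial\Sigma)=\prod_Qh(\partial Q)$. Put $I_Q=\int_Q|B|$ and $l_Q=\oint_{\partial Q}|D\Phi|$. By the Schwarz inequality,
\begin{equation}\label{sums}
\sum_QI_Q^2\le Cs^2/\ep,\qquad\sum_Ql_Q^2\le C\ep .
\end{equation}

Fix $Q$, and denote values at its lower left corner by a subscript $0$. Take the gauge in which $A_2=0$ on $Q$ and $A_1=0$ on its lower side. On the upper side $A_1=-\int B_3\,dx_2$. The non-Abelian holonomy around $\partial Q$, in the representation $R_\lambda$, is therefore $U=1+i\int_QB_3+O(I_Q^2)$. By (\ref{moment}),
\begin{equation}\label{U1}
w_0^\dagger Uw_0=1+i\int_Q\ip{\hP_0}{B_3}+O(I_Q^2).
\end{equation}

Next we compare $U$ with $h(\partial Q)$. Parametrize $\partial Q$ by $\tau\in[0,1]$, and choose the phase of $w(\tau)$ so that $w^\dagger D_\tau w=0$. Then $w(1)=h(\partial Q)w_0$ and $|D_\tau w|\le C|D_\tau\Phi|$. Let $\tilde w(\tau)$ be $w(\tau)$ parallel transported back along $\partial Q$ to the corner. It satisfies
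\[
\tilde w^\dagger\tilde w'=0,\qquad\int|\tilde w'|\,d\tau\le Cl_Q,\qquad\tilde w(1)=h(\partial Q)U^{-1}w_0 .
\]
Since $(w_0^\dagger\tilde w)'=(w_0-\tilde w)^\dagger\tilde w'$, we find $w_0^\dagger\tilde w(1)=1+O(l_Q^2)$. In other words,
\begin{equation}\label{U2}
w_0^\dagger Uw_0=h(\partial Q)+O(l_Q^2).
\end{equation}

Finally, in the gauge above $|\hP-\hP_0|\le Cl_Q+C\int|D\Phi|\,dx_2$, the integral being taken across $Q$. Hence
\[
\sum_Q\int_Q|\hP-\hP_0|^2\le Cs^2\Big(\sum_Ql_Q^2+\int_\Sigma|D\Phi|^2\Big)\le Cs^2\ep,
\]
and so $\sum_Q\int_Q|\hP-\hP_0||B|\le Cs$. Combining this with (\ref{sums})--(\ref{U2}),
\[
\sum_Q\Big|h(\partial Q)-\exp\Big(i\int_Q\ip\hP{B_3}\Big)\Big|\le C\big(s^2/\ep+\ep+s\big)\to0 .
\]
Two products of phases differ by at most the sum of the differences of their factors. This proves (\ref{s1}).

To prove (\ref{s2}), note that $\sigma$, $Y$ and $F$ tend to zero in measure on $\partial\Sigma$. By (\ref{alg}), so does $\sigma_V$. The derivative of $\sigma_V$ is bounded by $|D\Phi|+|Du|$, which is bounded in $L^2(\partial\Sigma)$. Thus the functions $\sigma_V$ are equicontinuous, and $\sigma_V\to0$ uniformly on $\partial\Sigma$.

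Let $\hat u=e^{i\theta}w^{\otimes k}$ be the normalized projection of $u$ onto the line of $w^{\otimes k}$. Near the vacuum it is a smooth covariant function of $(\Phi,u)$. Hence $|D\hat u|\le C(|D\Phi|+|Du|)$, and $u-\hat u\to0$ uniformly. Integrating by parts,
\[
\oint\big(u^\dagger Du-\hat u^\dagger D\hat u\big)=\oint\big[(u-\hat u)^\dagger Du-(D\hat u)^\dagger(u-\hat u)\big]\to0 .
\]
On the other hand $\hat u^\dagger D\hat u=i\,d\theta+k\,w^\dagger Dw$, and $\oint d\theta\in2\pi\mathbb Z$. This gives (\ref{s2}).
\end{proof}

Two quantization conditions follow. From (\ref{s1}), (\ref{s2}) and the definition of $\hj$,
\begin{equation}\label{q1}
\exp\Big(ik\int_\Sigma\hj_3\Big)\to1 .
\end{equation}
If (\ref{good}) holds on the six faces of a cube, the product of their six holonomies $h$ is $1$, because each edge is traversed once in each direction. Then (\ref{s1}) gives
\begin{equation}\label{q2}
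\exp\Big(i\int_{\rm cube}\hat\rho\Big)\to1 .
\end{equation}
Thus the string flux comes in units of $2\pi/k$, and the magnetic charge in units of $2\pi$. To turn these conditions into a statement about networks we use slicing, following Jerrard and Soner \cite{JS}.

\begin{lemma}\label{atoms}
Let $\nu$ be a locally finite signed measure on $\R^n$. Suppose that for each rational $t>0$ the number $\nu(x+[0,t]^n)$ is an integer for almost every $x$. Then $\nu$ is a locally finite sum of point masses with integer weights.
\end{lemma}

\begin{proof}
Every point lies inside arbitrarily small cubes of integer measure, so its own mass is an integer. The atoms are therefore locally finite in number, and we subtract them. In a bounded region, the remainder has total variation less than $1$ on all sufficiently small cubes. It then vanishes on almost all of them, and so it is zero.
\end{proof}

We can now prove (i). By (\ref{local}) and (\ref{kappa}), $\hj$ is locally bounded in $L^1$ and $\hat\rho$ is bounded in $L^1$. Along a subsequence they converge to measures $\hj_*$ and $\hat\rho_*=\nabla\cdot\hj_*$, the second of which is finite.

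Fix a square $\Sigma$ of side $t$, and let $\Psi(x)=\int_{x+\Sigma}\hj_3$ be the flux through its translates. The derivatives $\partial_1\Psi$ and $\partial_2\Psi$ are integrals of $\hj_3$ over edges. The derivative $\partial_3\Psi$ equals $\int_{x+\Sigma}\hat\rho$ minus the outward flux of $(\hj_1,\hj_2)$ through the edges. Hence $\Psi$ and $\nabla\Psi$ are locally bounded in $L^1$. By Rellich's theorem a subsequence of $\Psi$ converges locally in $L^1$ and almost everywhere. The same holds for the other two orientations of the faces of a cube.

By (\ref{sob}), $\cH+\ep^{-3}\sigma^6$ is bounded in $L^1(\R^3)$. Fubini's theorem and Fatou's lemma then show that, for almost every $x$, condition (\ref{good}) holds on all the faces of $x+[0,t]^3$ along a further subsequence. From (\ref{q1}) and (\ref{q2}) we conclude that, for almost every $x$, the flux of $\hj_*$ through $x+\Sigma$ lies in $(2\pi/k)\mathbb Z$, and $\hat\rho_*(x+[0,t]^3)$ lies in $2\pi\mathbb Z$.

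Lemma \ref{atoms} with $n=3$ gives $\hat\rho_*=2\pi\sum_ip_i\delta_{x_i}$, with a finite sum. Put $\Gamma=(k/2\pi)\hj_*$. It is a locally normal current, since both $\Gamma$ and its divergence are locally finite measures. Lemma \ref{atoms} with $n=2$ shows that its slice by almost every plane $x_3={\rm const}$ is a locally finite sum of point masses with integer weights. The direction of the third axis was arbitrary.

The rectifiable slices theorem \cite{slices} states that a normal $1$-current is integer multiplicity rectifiable if, for every direction, almost every slice is a sum of point masses with integer weights. We apply it to the restriction of $\Gamma$ to balls of generic radius. This proves (i), except for the finiteness of $L(\Gamma)$, which follows from (\ref{nu}) below.

\subsection{Lower bound on the energy}

Pass to a subsequence on which $\cE$ tends to its lower limit, assumed finite. We may suppose that $\cH\,d^3x$ converges to a measure $\nu$ of total mass at most $\lim\cE$. By (\ref{kappa}) we may also suppose that $\kappa$ converges weakly in $L^{3/2}$ to some $\kappa_*$. Then
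\[
j\to\frac{2\pi}{k}\Gamma+\kappa_*,\qquad\rho\to2\pi\sum_ip_i\delta_{x_i}+\nabla\cdot\kappa_* .
\]
By (\ref{local}) both limits are measures, and the total variation measure of each is bounded by $\nu$.

The term $\kappa_*$ cannot cancel any part of the network. First, $\Gamma$ is carried by a set of zero volume while $\kappa_*$ is a function, so $\nu\ge(2\pi/k)|\Gamma|$. Second, the measure $\nabla\cdot\kappa_*$ has no atoms. Indeed, let $f_r$ be a fixed bump function rescaled to a ball of radius $r$. The norm $\|\nabla f_r\|_{L^3}$ does not depend on $r$, while the $L^{3/2}$ norm of $\kappa_*$ on the ball tends to zero. Hence $\int\kappa_*\cdot\nabla f_r\to0$, and so $\nu(\{x_i\})\ge2\pi|p_i|$.

Since the length measure $|\Gamma|$ has no atoms, the two bounds add:
\begin{equation}\label{nu}
\nu\ \ge\ \frac{2\pi}{k}|\Gamma|+2\pi\sum_i|p_i|\,\delta_{x_i}.
\end{equation}
Integration gives $\liminf\cE\ge\cE_0(\Gamma)$.

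Suppose now that $\cE\to\cE_0(\Gamma)$. Then (\ref{nu}) is an equality, so $\nu$ is carried by a set of zero volume. On any closed ball $\Omega$, the integral of $\cH$ therefore tends to zero outside an open set of arbitrarily small volume. By H\"older's inequality, $\sqrt\cH\to0$ in $L^{6/5}(\Omega)$. We also have
\[
|\kappa|+|u^\dagger Du|\le C\big(\ep^{-1/2}\sigma+|u|\big)\sqrt\cH .
\]
The bracket is bounded in $L^6(\Omega)$. For $\sigma$ this is (\ref{sob}). For $|u|$ it follows from the Sobolev--Poincar\'e inequality, because $\nabla|u|$ is bounded in $L^2$ and $|u|\to1$ in measure by (\ref{alg}). Thus $\kappa$ and $u^\dagger Du$ tend to zero in $L^1(\Omega)$, and $\ip\Phi B$ has the same limit as $\hj$. This completes the proof of (ii).

\subsection{Field configurations for a given network}

To prove (iii), we first simplify $\Gamma$. Discard all but finitely many loops, and replace each curve by an inscribed polygon. Split each charge $p_i$ into $|p_i|$ nearby unit charges, each taking $k$ of the arcs. Then add and move vertices slightly, so that different edges meet only at common endpoints. These operations approximate $\Gamma$ as a distribution and raise $\cE_0$ arbitrarily little. By a diagonal argument, it is enough to treat a finite graph with straight edges of multiplicity one and charges $p_i=\pm1$. We fix a large number $\Lambda$, which will be sent to infinity after $\ep\to0$.

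\medskip\noindent{\bf The string profile.}
Let $\ell^2=\ep/(2k\lambda^2)$. The planar Abelian-Higgs energy density
\begin{equation}\label{AH}
\cH_{\rm AH}(\psi,\mathcal A)=|(\nabla-i\mathcal A)\psi|^2+\ell^2|\nabla\times\mathcal A|^2+\frac{(1-|\psi|^2)^2}{4\ell^2}
\end{equation}
has a smooth vortex $\psi=f(r_\perp/\ell)e^{i\varphi}$, $\mathcal A=(1-g(r_\perp/\ell))\nabla\varphi$ of energy $2\pi$, which approaches the vacuum exponentially \cite{JT}. Cut off its tail, so that $f=1$ and $g=0$ for $r_\perp\ge\Lambda\ell$. The energy becomes $2\pi+o_\Lambda(1)$, where $o_\Lambda(1)\to0$ as $\Lambda\to\infty$.

Write the magnetic field of this vortex as $2\pi\ell^{-2}P(r_\perp^2/\ell^2)$, and define on $\R^3$
\[
\eta(x)=-\frac1\pi\int_{-\infty}^\infty P'(|x|^2+z^2)\,dz,\qquad\eta_\ell(x)=\ell^{-3}\eta(x/\ell).
\]
The function $\eta$ is smooth and radial, and it vanishes for $|x|\ge\Lambda$. Polar coordinates in the $(x_3,z)$ plane give $\int\eta\,dx_3=P(x_1^2+x_2^2)$, and hence $\int\eta\,d^3x=1$.

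\medskip\noindent{\bf The Abelian fields.}
Let $\mathcal G=(4\pi|x|)^{-1}*(\delta_0-\eta_\ell)$. By Newton's theorem it vanishes for $|x|\ge\Lambda\ell$. Put
\[
B'=\frac{2\pi}{k}\,\Gamma*\eta_\ell-2\pi\sum_ip_i\nabla\mathcal G(x-x_i),\qquad v=2\pi\nabla\times(\Gamma*\mathcal G).
\]
Using $-\nabla^2\mathcal G=\delta_0-\eta_\ell$ we find
\begin{equation}\label{Bv}
\nabla\cdot B'=2\pi\sum_ip_i\delta_{x_i},\qquad\nabla\times v=2\pi\Gamma-kB'.
\end{equation}
Choose $\Lambda'\ge2\Lambda$, depending only on $\Lambda$ and the graph, so that the tubes of radius $2\Lambda\ell$ around the edges are disjoint outside the balls of radius $\Lambda'\ell$ around the vertices. Outside these balls the convolutions see only one straight edge. There $kB'$ is the magnetic field of the vortex, and $v=g\nabla\varphi$. Both vanish at distance more than $\Lambda\ell$ from the graph.

Let $\mathcal L$ be the Dirac line bundle on $\R^3\setminus\{x_i\}$, with connection $A^C$ and Coulomb field
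\[
B^C=\sum_ip_i\frac{x-x_i}{2|x-x_i|^3}.
\]
The difference $B'-B^C$ is smooth and divergence free on $\R^3$, so it equals $\nabla\times c$ for a smooth $c$. Let $A'=A^C+c$.

By (\ref{Bv}), the connection $kA'+v$ on $\mathcal L^k$ is flat off the graph, and its holonomy around a small circle linking an edge is $e^{2\pi i}=1$. These circles generate the first homology of the complement of the graph. There is therefore a unit section $\psi_0$ of $\mathcal L^k$ on the complement with $(\nabla-ikA')\psi_0=iv\psi_0$.

Set $\psi=\tilde f\psi_0$. Here $\tilde f$ is $f({\rm dist}(x,\Gamma)/\ell)$ times a cutoff which vanishes within $\Lambda'\ell$ of each vertex and equals $1$ beyond $2\Lambda'\ell$. In each tube $\psi$ is gauge equivalent to the vortex times this cutoff, so it is smooth.

\medskip\noindent{\bf The embedding in $G$.}
On the $G$-bundle induced from $\mathcal L$ by the coroot $\alpha^\vee$, take
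\[
A=\alpha^\vee A^C+\frac{\lambda}{\lambda^2}\,c=\beta A^C+\frac\lambda{\lambda^2}A',\qquad\Phi=\lambda,\qquad u=\psi\chi .
\]
This is consistent because $\chi$ has charge $k$ under $\alpha^\vee$. We have $D\Phi=0$, $F=0$ and $Y=(|\psi|^2-1)\lambda$, so that
\begin{equation}\label{emb}
\cH=\frac{\ep\beta^2}{2}|B^C|^2+\frac1k\,\cH_{\rm AH}(\psi,kA').
\end{equation}
The first term is the energy of the unconfined $K$ flux of the monopoles.

\medskip\noindent{\bf The monopole cores.}
It remains to remove the singularities at the points $x_i$, near which $u=0$. Let $r=|x-x_i|$. For $r\le\Lambda'\ell$, the field $A$ is $\alpha^\vee$ times the potential of a single Dirac monopole, plus a smooth Cartan valued field whose curl is $O(\ell^{-2})$. In the radial gauge this smooth field is $O(r/\ell^2)$. We switch it off between $r=2\Lambda\ep$ and $r=\Lambda\ep$, which changes the energy by $O(\ep)$.

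For $r\le\Lambda\ep$ we insert the Prasad-Sommerfield solution of $\ep B=p_iD\Phi$, embedded in the $SU(2)$ subgroup of the root $\alpha$ \cite{PS}. The component of $\Phi$ orthogonal to $\alpha$ is kept constant. For this solution the terms $\frac\ep2|B|^2+\frac1{2\ep}|D\Phi|^2$ integrate to $|\int\rho|=2\pi$. In the Abelian gauge it approaches the Dirac form with $\Phi-\lambda=O(\ep/r)$, $D\Phi=O(\ep/r^2)$ and exponentially small corrections to $A$. Cutting off these differences between $r=\Lambda\ep/2$ and $r=\Lambda\ep$ costs an energy $O(1/\Lambda)$. The term $|Y|^2/2\ep$ contributes only $O(\ep^2)$ in the core.

We now have smooth fields on a $G$-bundle over $\R^3$, which is necessarily trivial. They satisfy $\sigma=0$ outside the cores, so they form a configuration.

\medskip\noindent{\bf The energy and the flux.}
The contributions to $\cE$ are as follows.
\begin{itemize}
\item By (\ref{emb}), the tubes contribute at most $(2\pi+o_\Lambda(1))L(\Gamma)/k$.
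\item Each core contributes $2\pi+O(1/\Lambda)+O(\ep)$.
\item The Coulomb fields outside the cores, namely $B^C$ and the singular part of $B'$, contribute at most $C\ep\int_{r>\Lambda\ep}r^{-4}d^3x=O(1/\Lambda)$, with a constant independent of $\Lambda$.
\item All other terms are supported within $2\Lambda'\ell$ of the vertices and have density $O(\ell^{-2})$. They contribute $O(\ell)$.
\end{itemize}
Hence $\limsup\cE\le\cE_0(\Gamma)+o_\Lambda(1)$.

Moreover $\hj=\ip\hP B+k^{-1}\nabla\times(\tilde f^2v)$. Both $\tilde f^2v$ and $\ip\hP B-(2\pi/k)\Gamma*\eta_\ell$ are $O(\ell)$ in $L^1$, so (\ref{conv}) holds. Letting $\Lambda\to\infty$ slowly and using (ii) proves (iii). \qed

\subsection{Monopole confinement}

Fix charges $p_i$ at points $x_i$, with $\sum_ip_i=0$. Define their potential $\mathcal V$ as the infimum of $\liminf\cE$ over all sequences of configurations with $\hat\rho\to2\pi\sum_ip_i\delta_{x_i}$. By the theorem, $\mathcal V$ is the infimum of $\cE_0$ over the networks with these charges.

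Count each point $|p_i|$ times, and let $L_{\min}$ be the least total distance in a pairing of monopoles with antimonopoles. The arcs of a network define a bipartite multigraph in which every vertex has degree $k$. By K\"onig's theorem it splits into $k$ pairings, so $L(\Gamma)\ge kL_{\min}$. Equality is reached by placing $k$ straight strings on each segment of an optimal pairing. In the original units,
\begin{equation}\label{pot}
\mathcal V=M_0\sum_i|p_i|+kT_0L_{\min}.
\end{equation}
For one pair at distance $d$ this is the linear potential $\mathcal V=2M_0+kT_0d$.

Let us now allow the strings to break. We keep charges $\pm1$ at points $x_\pm$ a distance $d$ apart, and admit arbitrary further charges at other points. Sums over these further charges are written $\sum'$. In the rescaled units, every function $f$ with $|\nabla f|\le1$ gives
\begin{equation}\label{dual}
L(\Gamma)/k\ \ge\ f(x_+)-f(x_-)+{\sum}'p_if(x_i).
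\end{equation}
Take $f=\frac12(|x-x_-|-|x-x_+|)$, truncated to the interval $[-1,1]$. The right side is then at least $\min(d,2)-\sum'|p_i|$, and so $\cE_0\ge4\pi+2\pi\min(d,2)$. For $d\le2$ this value is attained by the unbroken strings. For $d>2$ it is approached by placing a charge of opposite sign next to each of $x_\pm$. The potential with pair creation is therefore
\begin{equation}\label{break}
\mathcal V_{\rm br}(d)=2M_0+\min\big(kT_0d,\ 2M_0\big),\qquad d^{\rm th}=\frac{2M_0}{kT_0}=\frac{4}{me}.
\end{equation}
The estimate of \cite{K} is thus an equality in this limit, for every $G$, $\lambda$ and $k$.

Beyond the threshold the unbroken strings remain a local minimum of $\cE_0$. Suppose that further charges are present, so that $\sum'|p_i|\ge2$, and let $L'$ be the length of their own optimal pairing. Using (\ref{dual}) with the untruncated $f$, we see that the energy exceeds $2M_0+kT_0d$ by at least $2M_0-kT_0L'$. Creating a pair at small separation costs almost its full rest mass.

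Finally, consider a straight piece of a network, of length $d$, which carries $n$ units of flux with $0<n\le k$. Replace it by any collection of strings and monopoles with the same flux $n$ entering and leaving at its ends. Project this collection onto the segment by the nearest point map, which does not increase length. The result has a multiplicity of the form $n-kl$ at each point, with $l$ an integer which jumps at the projected monopoles.

Choose the value of $l$ that occurs with the smallest $|n-kl|$. Then the length is at least $|n-kl|d$, and $\sum_i|p_i|\ge2|l|$ because the total charge is zero. Both bounds are attained with the monopoles at the ends. Only $l=0$ and $l=1$ can be optimal, so the least energy of the piece is
\begin{equation}
\min\big(nT_0d,\ (k-n)T_0d+2M_0\big).
\end{equation}
Strings with $n\le k/2$ never gain by breaking. For $k/2<n\le k$, breaking is favored beyond the length
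\begin{equation}\label{dn}
d^{\rm th}_n=\frac{k}{2n-k}\,\frac{4}{me}.
\end{equation}
The tension of a long string is therefore $\min(n,k-n)\,T_0$. It depends only on the class in $Z_k$, whereas the BPS strings of \cite{KB} have tension $nT_0$.

\section{Summary and conclusions}

We have proved that monopoles are confined in the classical theory of \cite{KB,K}, for any simple gauge group, any fundamental weight and any $k$. For all positive masses the energy obeys the linear bound (\ref{exact}). As $m/\mu\to0$, the matching of one monopole with $k$ strings holds for every sequence of configurations with energy of order $M_0$, and the energy converges variationally to $T_0L+M_0\sum_i|p_i|$. The familiar description by massive points joined by thin strings \cite{Nambu,PV} is thereby derived from the non-Abelian field theory, with its exact coefficients. From it we obtained the potential (\ref{pot}) for any number of monopoles and the threshold lengths (\ref{break}) and (\ref{dn}).

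The formulas of section 4.4 give the leading order in $m/\mu$, and we have not estimated the corrections. It is the $U(1)$ flux which is confined. In our construction the $K$ flux spreads as a Coulomb field, whose interaction energy does not contribute at this order. Quantum effects are not included. It would be interesting to extend the theorem to string worldsheets in four Euclidean dimensions, where it could justify the exponent $\pi M_0^2/kT_0$ expected for the rate of string breaking \cite{PV,SY}.

\end{document}
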